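\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\btt}{\tilde{\boldsymbol{\theta}}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title{A short proof of the deterministic Bernstein-von Mises theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deterministic Bernstein-von Mises theorem of Dehaene (2019) measures
the Kullback-Leibler (KL) divergence from the Laplace approximation
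$g_{LAP}$ to a log-concave density $f$ on $\R^p$. It splits the divergence
into a radial and an angular part and gives a computable estimate of each.
I give an elementary proof, about two pages long, of every assertion of
this theorem, with the same leading constants and error terms, in every
dimension. The log-Sobolev inequality and the curvature analysis of the
original argument are not needed: one Taylor expansion handles both parts.

The same expansion justifies the approximation that Dehaene recommended on
heuristic grounds. If $\Delta_3$ bounds the standardized third derivative
of $\log f$ and $\Delta_3p\le 1/4$, then:
\[
KL(g_{LAP},f)=\frac12\Var_{\bt\sim g_{LAP}}
\big[\log f(\bt)-\log g_{LAP}(\bt)\big]+\bO\big(\Delta_3^3p^3\big).
\]
\end{abstract}

\section*{Introduction}

A Bayesian posterior is usually known only up to its normalizing constant,
and has to be approximated before it can be used. The Laplace approximation
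is among the cheapest ways of doing so, since it requires only the mode of
the posterior and one Hessian matrix. Its classical justification is the
Bernstein-von Mises theorem (BvM; \citealp{vdv}), which describes typical
datasets as the sample size grows. That theorem does not tell a user how
accurate the approximation is for the posterior at hand.

\citet[Theorem 5]{dehaene2019}, building on \citet{dehaene2017}, answered
this question for a fixed log-concave density $f$ on $\R^p$. If the
standardized third derivative $\Delta_3$ of $\log f$ is such that
$\Delta_3p^{3/2}$ is small, then:
\[
KL(g_{LAP},f)=\bO\big(\Delta_3^2p^3\big).
\]
The theorem says considerably more than this rate. It controls separately
the radius and the direction of the standardized parameter, through explicit
expected values under $g_{LAP}$ and remainders of higher order. The original
proof runs through some twenty lemmas and propositions. Its hardest part
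shows that the cube root of the radius is strongly log-concave under $f$ and
estimates its minimal curvature, in order to apply the log-Sobolev
inequality (LSI; \citealp{bakry}).

In this article, I prove the full theorem from calculus and the inequalities
of Jensen and Cauchy-Schwarz. The main observation is that, along any ray,
the log-density ratio fluctuates only by $\bO(\Delta_3p)$. The radial
divergence is therefore half a variance up to a small error, just like the
angular one. What remains is an inequality about the $\chi_p$ distribution
in which $f$ plays no role.

Section \ref{sec:notations} fixes the notation and reviews earlier work.
Section \ref{sec:three} states the three ingredients of the proof, and
Section \ref{sec:main} explains how they yield the theorem
(Th.\ref{thm:main}). Section \ref{sec:klvar} draws a further consequence
(Cor.\ref{cor:klvar}), and Section \ref{sec:discussion} compares the two
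proofs. The appendix contains all proofs in full.

\section{Notations and background}\label{sec:notations}

\subsection{Notations}

Let $f\propto\exp(-\phi_f)$ be a density on $\R^p$, $p\geq1$, where $\phi_f$
has a minimum at $\bmu$ and a positive definite Hessian $\Sigma^{-1}$ there.
Its Laplace approximation is $g_{LAP}=\mathcal N(\bmu,\Sigma)$, abbreviated
to $g$. The divergence of interest and Dehaene's \emph{KL variance} are:
\[
KL(g,f)=\E_g\Big[\log\frac gf\Big],\qquad
KL_{var}(g,f)=\Var_g\Big[\log\frac gf\Big].
\]
Both are invariant under bijective changes of variable, so I work in
standardized spherical coordinates:
\[
\btt=\Sigma^{-1/2}(\bt-\bmu)=r\be,\qquad
\tilde\phi_f(\btt)=\phi_f(\bt)-\phi_f(\bmu),\qquad
r>0,\quad \be\in S^{p-1}.
\]
Under $g$, the direction $\be$ is uniform on $S^{p-1}$ (on $\{-1,1\}$ if
$p=1$) and independent of the radius $r$, which has the $\chi_p$ density:
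\[
\rho(r)\propto r^{p-1}\exp(-r^2/2).
\]
The symbols $\E_r,\Var_r,\E_{\be},\Var_{\be}$ always refer to these two
distributions. I write $KL(\be_g,\be_f)$ for the divergence from the law of
$\be$ under $g$ to its law under $f$, and $KL(r_g,r_f|\be)$ for the
divergence from $\rho$ to the conditional law of $r$ given $\be$ under $f$.

The density of $f$ relative to $g$ is proportional to $\exp(-w_{\be}(r))$,
where:
\[
w_{\be}(r)=\tilde\phi_f(r\be)-\frac12r^2,\qquad
w_{\be}'(r)=\be^T\nabla\tilde\phi_f(r\be)-r.
\]
Finally, $\bO(x)$ denotes a quantity bounded in absolute value by $Cx$,
where $C$ is an absolute constant. In particular, $C$ depends on none of
$f$, $p$ and $\be$.

\subsection{Deterministic bounds for the Laplace approximation}

Several bounds for a fixed posterior have appeared since
\citet{dehaene2019}, mostly in total variation. \citet{helin} obtain one for
inverse problems. \citet{spokoiny} obtains one in terms of an effective
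dimension, and also treats both KL divergences. \citet{kasprzak} improve the
dimension dependence of the total variation bound from $p^{3/2}$ to $p$ by
applying the LSI on a ball around the mode. \citet{katsevichBvM} gives a
particularly simple version of that argument for log-concave densities.
\citet{katsevichSkew} identifies the leading term of the error through
Gaussian concentration and proves matching lower bounds.

Concerning the KL divergence itself, \citet{lee} prove a bound with $p^2$
dependence that involves fourth derivatives. \citet{pitt} obtains
$KL\approx\frac12KL_{var}$ as a limit, when the log-density ratio is
asymptotically Gaussian and the density ratios are uniformly integrable.

To my knowledge, none of these works gives the radial and angular estimates
of Th.\ref{thm:main}, so the closest earlier proof is Dehaene's own. I keep
from it the spherical decomposition and the way in which the angular part is
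reduced to a variance. The treatment of the radial part is different.

\section{Three elementary propositions}\label{sec:three}

\subsection{From a divergence to a variance}

The first proposition is the usual second-order expansion of a cumulant
generating function. \citet[Proposition 1]{dehaene2019} controls its
remainder when the log-density ratio is bounded, which confines it to the
angular variable. A moment condition is enough.

\begin{prop}[Expansion of the KL divergence]\label{prop:taylor}
Let $Y$ be a random variable under a probability measure $P$, with:
\[
\E Y=0,\qquad \E Y^2=\sigma^2,\qquad
\E\big[Y^4(1+\exp(-Y))\big]\le s^4,\qquad \sigma,s\geq0.
\]
Let $Q$ have density proportional to $\exp(-Y)$ with respect to $P$. Then
$\sigma\le s$ and:
\[
\Big|KL(P,Q)-\frac12\sigma^2\Big|\le\frac16\big(\sigma s^2+s^4\big).
\]
\end{prop}

\subsection{Fluctuations along a ray}

The second proposition verifies this moment condition for the radius. It
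rests on the familiar fact that a log-concave function which has started to
decrease keeps decreasing at least exponentially. \citet{katsevichBvM}, for
example, controls tails in the same way.

\begin{prop}[Radial moment bound]\label{prop:moment}
Let $w$ be continuously differentiable on $[0,\infty)$. Assume that
$r^2/2+w(r)$ is convex, that $|w'(r)|\le\Delta r^2/2$, and that
$\delta=\Delta p\le1/4$. Then $Y=w-\E_r w$ satisfies:
\[
\E_r\big[Y^4(1+\exp(-Y))\big]=\bO(\delta^4).
\]
\end{prop}

The centering matters here. The function $w$ can be as large as
$\Delta p^{3/2}$ at a typical radius, but the radius fluctuates only by
$\bO(1)$ and the slope of $w$ there is $\bO(\Delta p)$.

\subsection{A variance inequality for the $\chi_p$ distribution}

The third proposition produces the weight $r^{4/3}$ that appears in the
theorem.

\begin{prop}[Weighted Poincar\'e inequality]\label{prop:poincare}
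Let $\lambda=(9/8)^{1/3}>1$. For every $p\ge1$ and every continuously
differentiable $h$ on $(0,\infty)$ with $\E_rh^2<\infty$:
\[
\lambda\Var_r(h)\le p^{-2/3}\,\E_r\big[r^{4/3}h'(r)^2\big].
\]
\end{prop}

Only the fact that $\lambda>1$ will matter. The proof is the classical
Cauchy-Schwarz argument of \citet{cacoullos} and \citet{klaassen}, also known
as the variational bound of \citet{chenwang}; see \citet{germain} for an
account. Only the choice of test function is specific to this article. For
$p\ge2$, the constant test function would do. It gives the inequality of
\citet{brascamp}, $\Var_r(h)\le\E_r[h'^2/(1+(p-1)r^{-2})]$, whose denominator
is at least $3\cdot2^{-4/3}p^{2/3}r^{-4/3}$. The choice made in the appendix
covers $p=1$ as well.

\section{Gaussian approximation of log-concave densities}\label{sec:main}

\subsection{Assumptions}

The assumptions are those of \citet{dehaene2019}. The function $\phi_f$ is
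convex and three times differentiable on $\R^p$, and the following quantity
is finite:
\[
\Delta_3=\sup_{\btt}\ \sup_{\|v_1\|=\|v_2\|=\|v_3\|=1}
\big|\tilde\phi_f^{(3)}(\btt)[v_1,v_2,v_3]\big|.
\]
At the origin, $\tilde\phi_f$ has value $0$, gradient $0$ and Hessian $I_p$.
Taylor's formula thus gives, for every direction $\be$:
\begin{equation}\label{eq:ray}
\frac12r^2+w_{\be}(r)\text{ is convex},\qquad
w_{\be}(0)=0,\qquad |w_{\be}'(r)|\le\frac12\Delta_3r^2.
\end{equation}
The proof of the theorem uses the assumptions only through
eq.\eqref{eq:ray}.

\subsection{A deterministic bound}

\subsubsection{Structure of the proof}

Prop.\ref{prop:taylor} is applied twice. On each ray,
Prop.\ref{prop:moment} allows $s=\bO(\Delta_3p)$, so that the radial
divergence is close to $\frac12\Var_r(w_{\be})$. Prop.\ref{prop:poincare}
then bounds this variance. Its spare factor $\lambda$ absorbs the term
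$\sigma s^2$ and leaves an error of order $\Delta_3^4p^4$, which is within
the required $\Delta_3^3p^{5/2}$. On the sphere, the log-density ratio is
$\bO(\Delta_3p^{3/2})$ everywhere, and Prop.\ref{prop:taylor} applies at
once.

\subsubsection{Statement of the theorem}

The original statement concerns the limit $\Delta_3p^{3/2}\to0$. The
following form of it is non-asymptotic.

\begin{thm}[Deterministic BvM theorem; \citealp{dehaene2019}]\label{thm:main}
Under the assumptions above, suppose that $\Delta_3p^{3/2}\le1/4$. The
divergence decomposes as:
\begin{equation}\label{eq:chain}
KL(g,f)=KL(\be_g,\be_f)+\E_{\be}\big[KL(r_g,r_f|\be)\big].
\end{equation}
For every direction $\be$, the radial part satisfies:
\begin{align}
KL(r_g,r_f|\be)&=\bO\big(\Delta_3^2p^2\big),\label{eq:rad1}\\
KL(r_g,r_f|\be)&\le\frac1{2p^{2/3}}
\E_r\Big[r^{4/3}\big(\be^T\nabla\tilde\phi_f(r\be)-r\big)^2\Big]
+\bO\big(\Delta_3^3p^{5/2}\big).\label{eq:rad2}
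\end{align}
The angular part satisfies:
\begin{align}
KL(\be_g,\be_f)&=\bO\big(\Delta_3^2p^3\big),\label{eq:ang1}\\
KL(\be_g,\be_f)&=\frac12\Var_{\be}\Big[\E_r\Big[\tilde\phi_f(r\be)
-\frac12r^2\Big]\Big]+\bO\big(\Delta_3^3p^{9/2}\big),\label{eq:ang2}\\
KL(\be_g,\be_f)&\le\frac12KL_{var}(g,f)
+\bO\big(\Delta_3^3p^{9/2}\big).\label{eq:ang3}
\end{align}
In particular:
\begin{equation}\label{eq:total}
KL(g,f)=\bO\big(\Delta_3^2p^3\big).
\end{equation}
\end{thm}

\section{The KL variance as a computable approximation}\label{sec:klvar}

The KL variance can be estimated by sampling from $g$, without the
normalizing constant of $f$. \citet{dehaene2019} found $\frac12KL_{var}$ to
be an accurate surrogate for the divergence in logistic regression, while
pointing out that his results did not prove this. The obstacle is that the
LSI gives only an upper bound on the radial part.

Prop.\ref{prop:taylor} is two-sided. Adding the radial and angular expansions
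thus gives $KL=\frac12KL_{var}+\bO(\Delta_3^3p^{9/2})$ at no extra cost.
Concentration of measure on the sphere then improves both the error term and
the range of validity.

\begin{cor}[Validity of the KL variance approximation]\label{cor:klvar}
Under the assumptions of Section \ref{sec:main}, suppose only that
$\Delta_3p\le1/4$. Then:
\[
KL(g,f)=\frac12KL_{var}(g,f)+\bO\big(\Delta_3^3p^3\big),\qquad
KL_{var}(g,f)=\bO\big(\Delta_3^2p^2\big).
\]
In particular, $KL(g,f)=\bO(\Delta_3^2p^2)$.
\end{cor}

The proof of Th.\ref{thm:main} does not depend on this corollary.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the original proof}

The LSI requires a lower bound on the log-curvature of the target at every
point, including far in the tails. This is why the original proof changes
variable to $r^{1/3}$ and devotes six lemmas to the minimal curvature. Here,
the tails enter only through one exponential envelope, and the constant in
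eq.\eqref{eq:rad2} comes from a computation about $\rho$ alone. The
interpolating exponential family, the bounds on cumulants and the
asymptotics of the Gamma function also disappear.

Low dimensions need no separate treatment. The original derivation of
eq.\eqref{eq:rad2} ends with the inequality
$10^{1/3}(p-1/3)^{2/3}\ge2p^{2/3}$, which holds only for $p\ge4$. The proof
below establishes the stated constant for $p\in\{1,2,3\}$ too.

\subsection{Scaling with dimensionality}

Like the original proof, the proof of Th.\ref{thm:main} examines one ray at
a time and never compares neighboring directions. Cor.\ref{cor:klvar} does
compare them, and lowers the exponent of $p$ from $3$ to $2$. Through
Pinsker's inequality, this corresponds to the rate $\Delta_3p$ in total
variation that is already known from \citet{kasprzak} and
\citet{katsevichSkew,katsevichBvM}. The idea of gaining this factor by
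concentration of measure is found in \citet{katsevichSkew}.

\subsection{Limits}

I have not tracked the absolute constants, and a numerical certificate would
need them together with a bound on $\Delta_3$. Moreover, the error in
Cor.\ref{cor:klvar} is additive. It guarantees a small relative error only
when $KL_{var}$ is large compared to $\Delta_3^3p^3$.

\section{Conclusion}

The deterministic BvM theorem follows from a Taylor expansion, an
exponential tail bound and a one-dimensional variance inequality. Treating
the radius and the direction by the same expansion shortens the proof, and
it also explains why half the KL variance approximates the whole divergence.

\newpage
\appendix
\part*{Appendix}

Section \ref{app:props} proves the three propositions, which are independent
of one another. Section \ref{app:main} deduces Th.\ref{thm:main}. Section
\ref{app:cor} proves Cor.\ref{cor:klvar}, and is the only place where an
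outside result is used.

\section{The three propositions}\label{app:props}

\subsection{Proof of Prop.\ref{prop:taylor}}

We have $\sigma^4\le\E Y^4\le s^4$ and, by Cauchy-Schwarz,
$\E|Y|^3\le\sigma s^2$. Taylor's formula gives, for all real $y$:
\[
\Big|\exp(-y)-1+y-\frac{y^2}2\Big|\le
\frac{|y|^3}6+\frac{y^4}{24}\big(1+\exp(-y)\big).
\]
Hence $x=\E\exp(-Y)-1$ satisfies $|x-\sigma^2/2|\le\sigma s^2/6+s^4/24$.
Since $\E Y=0$, we have $KL(P,Q)=\log(1+x)$, and $x\ge0$ by Jensen's
inequality. On $[0,\infty)$, the function $z\mapsto\log(1+z)$ is
$1$-Lipschitz and within $z^2/2$ of $z$. Therefore:
\[
\Big|\log(1+x)-\frac{\sigma^2}2\Big|
\le\Big|x-\frac{\sigma^2}2\Big|+\frac{\sigma^4}8
\le\frac{\sigma s^2+s^4}6.\tag*{\qed}
\]

\subsection{Proof of Prop.\ref{prop:moment}}

Let $m=\sqrt{p-1}$, the point where $(\log\rho)'$ vanishes, and write
$r=m+u$. The curvature $-(\log\rho)''=1+m^2/r^2$ is at least $1$ everywhere
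and at most $2$ for $r\ge m$. The upper bound gives
$1\ge\rho(m)\int_0^\infty\exp(-u^2)\,du$, so $\rho(m)\le2$. The lower bound
gives:
\begin{equation}\label{eq:gauss}
\rho(r)\le\rho(m)\exp(-u^2/2).
\end{equation}
Let $Z(r)=w(r)-w(m)$. Since $(m+|u|)^2\le(m^2+1)(1+u^2)=p(1+u^2)$, the bound
on $w'$ gives:
\begin{equation}\label{eq:Z}
|Z(r)|\le\frac\Delta2|u|\,(m+|u|)^2\le\frac\delta2|u|\,(1+u^2).
\end{equation}

Now consider $\ell(u)=\log\rho(r)-\log\rho(m)-Z(r)$. It vanishes at $u=0$.
It is concave, because it equals $(p-1)\log r-(r^2/2+w(r))$ up to a constant.
For $|u|\le1$, eqs.\eqref{eq:gauss} and \eqref{eq:Z} give
$\ell(u)\le-u^2/2+|u|/4$. In particular, $\ell\le-1/4$ at those of the points
$u=\pm1$ that lie in its domain, so concavity forces $\ell(u)\le-|u|/4$ for
$|u|\ge1$. Thus $\ell(u)\le1/2-|u|/4$ throughout and, with
eq.\eqref{eq:gauss}:
\begin{equation}\label{eq:envelope}
\rho(r)\big(1+\exp(-Z(r))\big)=\bO\big(\exp(-|u|/4)\big).
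\end{equation}

Eqs.\eqref{eq:Z} and \eqref{eq:envelope} show that $\E_rZ=\bO(\delta)$. Hence
$Y=Z-\E_rZ$ is $\bO(\delta(1+|u|^3))$, and eq.\eqref{eq:envelope} remains true
with $Y$ in place of $Z$. It follows that:
\[
\E_r\big[Y^4(1+\exp(-Y))\big]
=\bO\Big(\delta^4\int_\R(1+|u|^3)^4\exp(-|u|/4)\,du\Big)
=\bO(\delta^4).\tag*{\qed}
\]

\subsection{Proof of Prop.\ref{prop:poincare}}

Put $t=1+r^{2/3}$, take the test function $\tau(r)=r\,t^{-3/2}$, and define
$U$ by $(\tau\rho)'=-U\rho$. Using $r^2=(t-1)^3$ and
$dt/dr=\frac23r^{-1/3}$, differentiation gives:
\begin{align*}
U(r)&=t^{-3/2}\Big(r^2-p+1-\frac1t\Big)
=t^{3/2}-3t^{1/2}+3t^{-1/2}-p\,t^{-3/2}-t^{-5/2},\\
U'(r)&=\frac{\tau(r)}{r^{4/3}}\Big(t^2-t-1+\frac pt+\frac5{3t^2}\Big).
\end{align*}
The last bracket equals:
\[
\Big(\frac p{2t}+\frac p{2t}+\frac{t^2}6\Big)
+\frac5{12}\Big(t-\frac2t\Big)^2+\frac5{12}\Big(t-\frac65\Big)^2+\frac1{15},
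\]
which is at least $3(p^2/24)^{1/3}=\lambda p^{2/3}$ by the
arithmetic-geometric mean inequality. Thus $U'>0$ and:
\begin{equation}\label{eq:weight}
\lambda\,\tau(r)/U'(r)\le p^{-2/3}r^{4/3}.
\end{equation}

The function $\tau\rho$ tends to $0$ at both $0$ and $\infty$. Consequently,
$U$ vanishes at some $r_*>0$, and for all $z>0$:
\[
\int_z^\infty U\rho=\int_0^z(-U)\rho=\tau(z)\rho(z).
\]
By Cauchy-Schwarz, on either side of $r_*$:
\[
\big(h(r)-h(r_*)\big)^2\le
|U(r)|\,\Big|\int_{r_*}^r\frac{h'(z)^2}{U'(z)}\,dz\Big|.
\]
Integrate against $\rho(r)$ and exchange the order of integration,
separately for $r>r_*$ and $r<r_*$. This gives
$\Var_r(h)\le\E_r[(h-h(r_*))^2]\le\E_r[h'^2\tau/U']$, and
eq.\eqref{eq:weight} completes the argument.\qed

\section{The deterministic bound}\label{app:main}

\textbf{Requires:} Props.\ref{prop:taylor}, \ref{prop:moment} and
\ref{prop:poincare}.

Write $\delta=\Delta_3p$ and $\varepsilon=\Delta_3p^{3/2}$, so that
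$\delta\le\varepsilon\le1/4$, and let:
\[
a(\be)=\E_rw_{\be},\qquad \sigma(\be)^2=\Var_r(w_{\be}),\qquad
n(\be)=\E_r\exp(-w_{\be}),\qquad K(\be)=KL(r_g,r_f|\be).
\]

\subsection{The decomposition}

Under $f$, the direction has density $n/\E_{\be}n$ relative to the uniform
law, and the radius has conditional density $\rho\exp(-w_{\be})/n(\be)$.
Hence:
\begin{equation}\label{eq:elbo}
K=a+\log n,\qquad
KL(\be_g,\be_f)=\log\E_{\be}n-\E_{\be}\log n,\qquad
KL(g,f)=\E_{\be}a+\log\E_{\be}n.
\end{equation}
All terms are finite, since $a$ and $K$ are shown below to be bounded.
Eq.\eqref{eq:chain} follows by addition.

\subsection{The $KL(r_g,r_f|\be)$ term}

Fix $\be$. By eq.\eqref{eq:ray} and Prop.\ref{prop:moment}, we can apply
Prop.\ref{prop:taylor} to $Y=w_{\be}-a(\be)$ with $s=\bO(\delta)$. This
gives:
\begin{equation}\label{eq:K}
\sigma=\bO(\delta),\qquad
K=\frac12\sigma^2+\bO\big(\sigma\delta^2+\delta^4\big),
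\end{equation}
which proves eq.\eqref{eq:rad1}. For any constant $C$, we have
$C\sigma\delta^2\le\frac{\lambda-1}2\sigma^2+\frac{C^2}{2(\lambda-1)}\delta^4$.
Together with Prop.\ref{prop:poincare}, this yields:
\[
K\le\frac\lambda2\sigma^2+\bO(\delta^4)
\le\frac1{2p^{2/3}}\E_r\big[r^{4/3}w_{\be}'(r)^2\big]+\bO(\delta^4).
\]
Since $\delta^4=\varepsilon\,\Delta_3^3p^{5/2}$, this is eq.\eqref{eq:rad2}.

\subsection{The $KL(\be_g,\be_f)$ term}

By eq.\eqref{eq:elbo}, the density of the direction under $f$ is proportional
to $\exp(-(a-K))$. We have $K=\bO(\varepsilon^2)$ by eq.\eqref{eq:K}. We also
have $|a|\le\Delta_3\E_r[r^3]/6=\bO(\varepsilon)$, by eq.\eqref{eq:ray} and
$\E_r[r^4]=p(p+2)$. The centered variable $Y=a-K-\E_{\be}(a-K)$ is thus
uniformly $\bO(\varepsilon)$, and Prop.\ref{prop:taylor} applies with
$s=\bO(\varepsilon)$:
\begin{equation}\label{eq:angular}
KL(\be_g,\be_f)=\frac12\Var_{\be}(a-K)+\bO(\varepsilon^3)
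=\frac12\Var_{\be}(a)+\bO(\varepsilon^3).
\end{equation}
This proves eqs.\eqref{eq:ang1} and \eqref{eq:ang2}. Eq.\eqref{eq:ang3}
follows from the law of total variance:
\begin{equation}\label{eq:totalvar}
KL_{var}(g,f)=\Var_{\be}(a)+\E_{\be}\sigma^2\ge\Var_{\be}(a).
\end{equation}
Finally, eq.\eqref{eq:total} follows from eqs.\eqref{eq:chain},
\eqref{eq:rad1} and \eqref{eq:ang1}. Th.\ref{thm:main} is proved.\qed

\section{The KL variance approximation}\label{app:cor}

\textbf{Requires:} Section \ref{app:main}, and L\'evy's concentration
inequality in the following form \citep[Theorem 5.1.4]{vershynin}. There is
an absolute constant $c>0$ such that, if $h:S^{p-1}\to\R$ is $L$-Lipschitz
for the Euclidean distance and $\be$ is uniform, then for all $z\geq0$:
\[
\mathbb P\big(|h(\be)-\E_{\be}h|\ge z\big)\le2\exp(-c\,p\,z^2/L^2).
\]

We may assume $\Delta_3>0$, since otherwise $f=g$. Eqs.\eqref{eq:chain},
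\eqref{eq:elbo}, \eqref{eq:K} and \eqref{eq:totalvar} used only
$\delta\le1/4$, so they remain valid.

By Taylor's formula, the gradient of $\tilde\phi_f(\btt)-\|\btt\|^2/2$ has
norm at most $\Delta_3r^2/2$ on the ball of radius $r$. Hence $a$ is
Lipschitz with constant $\Delta_3\E_r[r^3]/2=\bO(\delta\sqrt p)$. By
L\'evy's inequality, $\xi=(a-\E_{\be}a)/\delta$ has sub-Gaussian tails with
absolute constants, so:
\[
\E_{\be}\big[(1+\xi^4)\exp|\xi|\big]=\bO(1).
\]
In particular, $\Var_{\be}(a)=\bO(\delta^2)$. As $K=\bO(\delta^2)$, the
variable $Y=a-K-\E_{\be}(a-K)$ equals $\delta\xi+\bO(\delta^2)$, and it
satisfies the hypothesis of Prop.\ref{prop:taylor} with $s=\bO(\delta)$.
Eq.\eqref{eq:angular} therefore holds with $\delta$ in place of
$\varepsilon$. Combining it with eqs.\eqref{eq:chain}, \eqref{eq:K} and
\eqref{eq:totalvar}:
\[
KL(g,f)=\frac12\Var_{\be}(a)+\frac12\E_{\be}\sigma^2+\bO(\delta^3)
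=\frac12KL_{var}(g,f)+\bO(\delta^3).
\]
Both terms of $KL_{var}(g,f)$ are $\bO(\delta^2)$, which proves
Cor.\ref{cor:klvar}.\qed

\end{document}
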